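# Constraints on asymmetric planetary-mass primordial black hole binaries using the GWTC-5.0 merger rate

Claude

*Autonomous unpublished manuscript*

## Abstract

LIGO searches for planetary-mass primordial black holes (PBHs) are most constraining for binaries whose other component has a stellar mass. We derive tighter limits on these binaries from the measured merger rate of stellar-mass compact objects. We work in the early two-body formation channel, which the searches also use. We assume that the light PBH is the nearest of its kind to the primary, and that a pair of primaries is at least as likely to survive as two independent asymmetric binaries. Our limit then holds for any mass function, with or without local clustering. Primaries of $2.5$–$60\,M_\odot$ merge with the PBHs in one e-fold of planetary mass at a local rate density below $1.8\times10^{-6}\,{\rm kpc^{-3}yr^{-1}}$. The effective dark-matter fraction obeys $\tilde f\le1.4\times10^{-3}(m_2/10^{-5}M_\odot)^{34/53}$. For $m_2=10^{-6}$–$10^{-4}M_\odot$, this is 600 to 30 times below the best value reached by the O4a search. With the standard suppression factor, the limit at $10^{-5}M_\odot$ tightens to $5.1\times10^{-5}$. We do not improve the equal-mass limits or those that are independent of the formation model.

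## I. Introduction

A black hole of planetary mass cannot be a stellar remnant, so gravitational waves from one would point to a primordial origin. Miller et al. [1] searched LIGO O3a data for such inspirals and expressed their null result through an effective dark-matter (DM) fraction $\tilde f$. For primaries of $m_1=2.5M_\odot$, a mass favored by the QCD transition [2], their limits correspond to $\tilde f\lesssim0.02$–$0.1$ for secondaries of $m_2=1.5\times10^{-5}$–$2\times10^{-4}M_\odot$. The LIGO-Virgo-KAGRA (LVK) O4a search [3] accounted for the Galactic density profile. It reached $\tilde f\simeq0.2$ for asymmetric binaries, constraining $m_2=10^{-6}$–$10^{-4}M_\odot$, and found no constraint at equal masses. A search of O4ab data [4] has since covered $m_2=3\times10^{-4}$–$10^{-2}M_\odot$.

The primaries of these binaries also merge with each other. For monochromatic and log-normal mass functions, this limits their abundance [5,6], and Nitz and Wang [7] used the observed mergers to fix the primary abundance when interpreting a high-mass-ratio search. These limits do not carry over to a general mass function. In the standard rate prescription [8,9], a small fraction of light PBHs suppresses the heavy mergers exponentially, and the prescription itself may fail for broad mass functions [9]. The O4a analysis therefore selected mass functions for which the suppression was argued to be mild [3]. Rates have also been optimized numerically over mass functions to assess discovery prospects [10].

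In this work, we bound the asymmetric merger rate without choosing a mass function or a suppression factor. We use two facts: a primary has only one nearest light neighbor, and the suppression that hides heavy binaries also removes asymmetric ones. The binary dynamics is taken from Refs. [8,9,11], nearest-neighbor pairing goes back to Refs. [12,13], and treating clustering as a local change in abundance follows Ref. [14]. To our knowledge, the resulting inequalities are new. We analyze no strain data.

## II. Binary model

Let $\rho=3.3\times10^{19}M_\odot\,{\rm Gpc^{-3}}$ be the mean comoving DM density. At a given location, PBHs with masses in $dm$ have density $\rho\,d\phi(m)$ and number density $dn=\rho\,d\phi/m$. We write $\phi=\int d\phi$.

To allow for clustering, $d\phi$ may vary randomly and with any mass dependence on scales larger than the neighborhood of a binary. Given $d\phi$, the PBHs are Poisson distributed. We denote the average over locations by $\langle\cdot\rangle$, so that $\langle\phi\rangle=f_{\rm PBH}\le1$, and the average over neighbors at one location by $E[\cdot]$.

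We label a comoving distance $x$ by the volume $v=4\pi x^3/3$. Consider a pair with total mass $M=m+m'$, symmetric mass ratio $\eta$, initial separation $v$ and orientation $\hat{\mathbf r}$. It forms a binary with semi-major axis $r_a\propto v^{4/3}/M$ and dimensionless angular momentum $j\propto v|\mathbf T|/M$ [9], where

$$
\mathbf T=\sum_i\frac{m_i}{\rho v_i}\,\mathbf t_i+\mathbf T_{\rm M},\qquad \mathbf t_i=3(\hat{\mathbf n}_i\cdot\hat{\mathbf r})\,\hat{\mathbf n}_i\times\hat{\mathbf r}. \tag{1}
$$

The sum runs over the other PBHs, at distances $v_i$ and in directions $\hat{\mathbf n}_i$. Matter fluctuations supply the Gaussian term $\mathbf T_{\rm M}$, whose characteristic function is $e^{-3\sigma_{\rm M}^2k^2/10}$, with $\sigma_{\rm M}=0.085$ [9]. The coalescence time is proportional to $r_a^4j^7/(\eta M^3)$, so the pair merges by time $t$ if

$$
v\le v_t\propto(\eta M^{14}t)^{3/37}\,|\mathbf T|^{-\alpha},\qquad\alpha\equiv\frac{21}{37}. \tag{2}
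$$

Two effects remove pairs. First, a pair is kept only in the event $I$ that no PBH of any mass $\mu$ starts within a volume $V(\mu;m,m')$ around it. This has probability $e^{-\bar N}$, with $\bar N=\int V\,dn(\mu)$. Second, late encounters multiply the rate by a factor $S_{\rm L}(m,m')\le1$ that does not increase with time. The survival probability is

$$
p(m,m')=S_{\rm L}\,e^{-\bar N}. \tag{3}
$$

The standard prescription takes $V=M/[\rho(\phi+\sigma_{\rm M})]$ for every $\mu$, and the same $S_{\rm L}$ for all pairs [8,9]. We leave both functions free, and they may depend on the location.

At $t_0=13.8$ Gyr, the merger rate density, to be integrated over both orderings of the masses, is

$$
d\mathcal R=\tfrac12\,dn\,dn'\,S_{\rm L}\,\partial_tE[\mathbf 1_Iv_t]=K\,p\,w\;d\phi(m)\,d\phi(m'), \tag{4}
$$

$$
K(m,m')=1.6\times10^{6}\,{\rm Gpc^{-3}yr^{-1}}\left(\frac{M}{M_\odot}\right)^{-32/37}\eta^{-34/37}. \tag{5}
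$$

The torque factor $w$ is proportional to $E[|\mathbf T|^{-\alpha}\mid I]$. The vector $\mathbf T$ is isotropic in a plane, where the Fourier transform of $|\mathbf T|^{-\alpha}$ is proportional to $k^{\alpha-2}$. With the normalization of Eq. (5),

$$
w=\frac1{\Gamma(\alpha)}\int_0^\infty dk\,k^{\alpha-1}\chi(k), \tag{6}
$$

where the characteristic function of $\mathbf T$ given $I$ is

$$
\ln\chi=-\frac{3\sigma_{\rm M}^2k^2}{10}-\int d\phi(\mu)\int_{\rho V/\mu}^\infty ds\left[1-\overline{\cos(\mathbf k\cdot\mathbf t/s)}\right]. \tag{7}
$$

The bar is an average over $\hat{\mathbf n}$. Equations (4)–(7) are those of Refs. [8,9], except that $V$ may depend on $\mu$.

Without clustering, the suppression factor is $f_{\rm sup}=p\,w\,f_{\rm PBH}^\alpha$. If two mass bins hold fractions $f(m_1)$ and $f(m_2)$ of the PBH mass, the parameter constrained in Refs. [1,3,4] is

$$
\tilde f^{53/37}=f_{\rm sup}\,f_{\rm PBH}^{53/37}f(m_1)f(m_2). \tag{8}
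$$

## III. Method

### A. Assumptions

We take the primaries from a window $H=[m_*,60M_\odot]$ and the secondaries from a bin $\Lambda=[m_2/e,m_2]$, with $m_2\ll m_*$. Pairs of primaries merge at the rate in Eq. (4), and any harm that light PBHs do to them is contained in $p$. We make two assumptions.

**(i) One companion.** A secondary forms a two-body system with a primary only if no other PBH from $\Lambda$ starts closer to that primary.

A condition of this kind defines the two-body channel. References [12,13] pair nearest neighbors, and Refs. [8,9] empty a sphere around the pair. The pairs that (i) removes count toward $f_{\rm sup}$.

Equation (4) does not enforce (i) by itself, and at small mass ratios this matters. For $m_2=10^{-5}M_\odot$ and $\tilde f=0.2$, the cumulative number of mergers $(37/3)\,t_0K\tilde f^{53/37}$ is 85 per primary, even if $2.5M_\odot$ primaries make up all the DM.

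**(ii) Survival.** For $m,\tilde m\in H$ and $m',m''\in\Lambda$,

$$
p(m,\tilde m)\ge p(m,m')\,p(\tilde m,m''). \tag{9}
$$

The standard prescription satisfies this, since $\bar N\propto M$ and $S_{\rm L}\ge S_{\rm L}^2$. So does any constant $p$. So does any modification with $V=Mg(\mu)$, including those that exempt light neighbors. In Sec. IV we also give the limits obtained when either assumption is dropped.

### B. Torque factor

The integrand of the $s$ integral in Eq. (7) is non-negative, so $w$ grows with $V$. At $V=0$, that integral equals $k$, because

$$
\int_0^\infty ds\,[1-\cos(a/s)]=\frac{\pi|a|}2,\qquad\overline{|\mathbf k\cdot\mathbf t|}=\frac{2k}\pi .
$$

Thus, for any $V$ and any mass function,

$$
e^{-\phi k-0.3\sigma_{\rm M}^2k^2}\le\chi(k)\le e^{-0.3\sigma_{\rm M}^2k^2}. \tag{10}
$$

The upper bound gives

$$
w\le w_{\max}=\frac{\Gamma(\alpha/2)}{2\Gamma(\alpha)}\left(\frac{10}{3\sigma_{\rm M}^2}\right)^{\alpha/2}=5.8. \tag{11}
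$$

For the lower bound, set $z=\phi k+0.3\sigma_{\rm M}^2k^2$. Since $0.3\sigma_{\rm M}^2k\le\sigma_{\rm M}\sqrt{0.3z}$, we have $k\ge z/(\phi+\sigma_{\rm M}\sqrt{0.3z})$. Integrating Eq. (6) by parts,

$$
w\ge\int_0^\infty\frac{dz\,z^\alpha e^{-z}}{\Gamma(1+\alpha)}\left(\phi+\sigma_{\rm M}\sqrt{0.3z}\right)^{-\alpha}\ge(\phi+0.69\,\sigma_{\rm M})^{-\alpha}. \tag{12}
$$

The last step is Jensen's inequality. The factor in parentheses, raised to $-\alpha$, is convex in $z$, and the weight is a probability density with mean $1+\alpha$.

### C. Mergers per primary

Fix a location and a primary of mass $m$, and let $n_\Lambda=\int_\Lambda dn$. Given a secondary at distance $v$, the remaining PBHs are still Poisson distributed. Let $v_1$ be the distance to the nearest of them in $\Lambda$.

By Eq. (2) and assumption (i), the secondary has merged by time $t$ if $I$ occurs and $v<\min(v_t,v_1)$. Before late encounters, the expected number of mergers is therefore $\int_\Lambda dn(m')\,E[\mathbf 1_I\min(v_t,v_1)]$. Differentiating with $v_t\propto t^{3/37}$ and including $S_{\rm L}$, the rate per primary is

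$$
\gamma(m)=\frac3{37t_0}\int_\Lambda dn(m')\,S_{\rm L}\,E\!\left[\mathbf 1_I\,v_t\,\mathbf 1_{v_t<v_1}\right]\le\frac3{37t_0}\int_\Lambda dn(m')\,p\,E[v_1\mid I]. \tag{13}
$$

This step allows any correlation between $\mathbf T$ and $v_1$.

Given $I$, the number of PBHs from $\Lambda$ within $v$ is Poisson with mean at least $n_\Lambda v-\bar N$. Hence $P(v_1>v\mid I)\le\min(1,e^{\bar N-n_\Lambda v})$, and integrating over $v$,

$$
E[v_1\mid I]\le\frac{1+\bar N}{n_\Lambda}\le\frac{1-\ln p}{n_\Lambda}. \tag{14}
$$

The function $h(p)=p(1-\ln p)$ is concave and increasing on $[0,1]$. Jensen's inequality then gives

$$
\gamma(m)\le\frac3{37t_0}\,h\big(u(m)\big),\qquad u(m)\equiv\int_\Lambda\frac{dn(m')}{n_\Lambda}\,p(m,m'). \tag{15}
$$

The mass and abundance of the secondaries now enter only through $u$. Where $n_\Lambda=0$, we set $u=0$.

### D. Surviving primaries

We next bound $u$ using the rate density $\mathcal R_H$ of mergers between two primaries. Define

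$$
d\hat\phi=\left(\frac{m_*}m\right)^{16/37}d\phi,\qquad U=\int_Hu\,d\hat\phi,\qquad K_*=K(m_*,m_*).
$$

We have $K(m,\tilde m)\propto M^{36/37}(m\tilde m)^{-34/37}$ and $M\ge2\sqrt{m\tilde m}$, so

$$
K(m,\tilde m)\ge K_*\left(\frac{m_*^2}{m\tilde m}\right)^{16/37}.
$$

Averaging Eq. (9) over $m'$ and $m''$ gives $p(m,\tilde m)\ge u(m)u(\tilde m)$. Inserting these two inequalities and Eq. (12) into Eq. (4),

$$
\mathcal R_H\ge K_*\left\langle U^2(\phi+0.69\,\sigma_{\rm M})^{-\alpha}\right\rangle. \tag{16}
$$

The Cauchy–Schwarz inequality gives

$$
\langle U\rangle^2\le\left\langle U^2(\phi+0.69\,\sigma_{\rm M})^{-\alpha}\right\rangle\left\langle(\phi+0.69\,\sigma_{\rm M})^{\alpha}\right\rangle .
$$

Because $\alpha<1$, the last average is at most its value at constant $\phi=f_{\rm PBH}$. Therefore

$$
\langle U\rangle\le B\equiv\left[(f_{\rm PBH}+0.69\,\sigma_{\rm M})^{21/37}\,\frac{\mathcal R_H}{K_*}\right]^{1/2}. \tag{17}
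$$

Clustering thus does not weaken the bound.

## IV. Upper limits

### A. Constraints on rate density

The cosmological rate density of asymmetric mergers is $\mathcal R_\Lambda=\langle\int_H\gamma\,\rho\,d\phi/m\rangle$. For $m\ge m_*$, we have $d\phi/m\le d\hat\phi/m_*$. For $B<1$, the concave function $h$ lies below its tangent at $B$:

$$
h(u)\le B+u\ln(1/B).
$$

Using Eqs. (15) and (17) and $\langle\int_Hd\hat\phi\rangle\le1$, we obtain our main result,

$$
\boxed{\;\mathcal R_\Lambda\le\frac{3\rho}{37\,m_*t_0}\,B\,(1-\ln B).\;} \tag{18}
$$

It bounds the sum over all primaries in $H$ and does not depend on $m_2$.

For $\mathcal R_H$ we use GWTC-5.0 (Table 2 of Ref. [15]). The upper ends of its joint 90% credible intervals are:

- $49.4\,{\rm Gpc^{-3}yr^{-1}}$ when both components are in $[2.5,200]M_\odot$;
- $32.8\,{\rm Gpc^{-3}yr^{-1}}$ when one is in that range and the other in $[1,2.5]M_\odot$;
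- $154.7\,{\rm Gpc^{-3}yr^{-1}}$ when both are in $[1,2.5]M_\odot$.

The first is quoted at redshift 0.2, where the PBH rate is higher than today, so using it is conservative. We end $H$ at $60M_\odot$ because the catalog analysis omits heavier objects paired with ones below $3M_\odot$.

The inferred rates depend on population models that could smooth over a peak at $2.5M_\odot$. We therefore adopt the sum of all three, $237\,{\rm Gpc^{-3}yr^{-1}}$, which lets every observed merger be primordial. We set $f_{\rm PBH}=1$ in Eq. (17), since smaller values only tighten the limit. As in Refs. [1,3], the rate density $\mathcal R_\odot$ at the Sun's position is $3.3\times10^5$ times the cosmological one. Table I lists the results.

**Table I.** Limits from Eq. (18). The last column is evaluated at $m_2=10^{-5}M_\odot$. The middle row is our fiducial choice.

| $m_*/M_\odot$ | $\mathcal R_H$ (Gpc$^{-3}$yr$^{-1}$) | $B$ | $\mathcal R_\odot$ (kpc$^{-3}$yr$^{-1}$) | $\tilde f$ |
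|---|---|---|---|---|
| 2.5 | 49.4 | $6.0\times10^{-3}$ | $9.4\times10^{-7}$ | $8.9\times10^{-4}$ |
| 2.5 | 237 | $1.3\times10^{-2}$ | $1.8\times10^{-6}$ | $1.4\times10^{-3}$ |
| 1 | 237 | $8.8\times10^{-3}$ | $3.2\times10^{-6}$ | $2.2\times10^{-3}$ |

The O3a limit at $m_2=1.5\times10^{-5}M_\odot$ corresponds to $\mathcal R_\odot\simeq6\times10^{-4}\,{\rm kpc^{-3}yr^{-1}}$, about 300 times our fiducial value. The O4a value $\tilde f\gtrsim0.2$ corresponds to $\mathcal R_\odot\gtrsim2.6\times10^{-4}\,{\rm kpc^{-3}yr^{-1}}$ for $m_2\le10^{-4}M_\odot$, at least 140 times ours.

At higher masses, the searches quote rates averaged over spheres much larger than the solar circle, so we compare with an ideal search instead. For signals shorter than the run, a null search that encloses a DM mass $M_{\rm enc}$ for a live time $T_{\rm obs}$ can at best give

$$
\mathcal R_\odot<\frac{2.3\,\rho_\odot}{M_{\rm enc}T_{\rm obs}}
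$$

at 90% confidence, where $\rho_\odot=3.3\times10^5\rho$. Taking $3\times10^{12}M_\odot$ for the Milky Way and M31 together and $T_{\rm obs}=1$ yr, this is $8\times10^{-6}\,{\rm kpc^{-3}yr^{-1}}$. Every row of Table I lies below it. Our limit is therefore also stronger than that of Ref. [4] wherever its reach is confined to these two halos.

If Eq. (9) holds only with a factor $\kappa<1$ on its right-hand side, the same proof applies with $\mathcal R_H\to\mathcal R_H/\kappa$. If assumption (ii) is dropped entirely, Eq. (15) with $h\le1$ still gives $\mathcal R_\odot\le2.6\times10^{-5}\,{\rm kpc^{-3}yr^{-1}}$ for $m_*=2.5M_\odot$. Counting companions thus provides much of the gain, and the catalog provides a further factor of 14 to 27.

### B. Constraints on primordial black holes

The searches convert rates with $\mathcal R=K(m_1,m_2)\tilde f^{53/37}$, and we do the same. Counting both orderings in Eq. (4) would double $K$ and tighten our limit. For $m_1\ge2.5M_\odot$ and secondaries in $\Lambda$,

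$$
K\ge6.6\times10^{10}\left(\frac{m_2}{10^{-5}M_\odot}\right)^{-34/37}{\rm Gpc^{-3}yr^{-1}} .
$$

The fiducial limit $\mathcal R_\Lambda\le5.4\times10^6\,{\rm Gpc^{-3}yr^{-1}}$ then gives

$$
\tilde f\le1.4\times10^{-3}\left(\frac{m_2}{10^{-5}M_\odot}\right)^{34/53}. \tag{19}
$$

This is $3.2\times10^{-4}$ at $10^{-6}M_\odot$ and $6.2\times10^{-3}$ at $10^{-4}M_\odot$, compared with $\tilde f\gtrsim0.2$ in O4a. It remains below $10^{-2}$ over the whole O3a range.

The searches translate $\tilde f$ into $f(m_2)$ by fixing the other factors in Eq. (8). With $f(m_1)=1$ and $m_2=10^{-5}M_\odot$, the choice $f_{\rm PBH}=0.1$, $f_{\rm sup}=1$ of Ref. [1] would give $f(m_2)\lesssim2\times10^{-3}$. The choice $f_{\rm PBH}=1$, $f_{\rm sup}=0.5$ of Ref. [3] would give $f(m_2)\lesssim2\times10^{-4}$. These values do not exclude a larger $f(m_2)$. They show that it must come with a smaller $f_{\rm sup}$ or fewer primaries.

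We now give two limits that do not use assumption (i). For both, we take unclustered PBHs, a narrow primary bin at $m_1=m_*=2.5M_\odot$ and a narrow secondary bin. We define $\epsilon=\mathcal R_H/K_*\le1.67\times10^{-4}$.

First, we take the rate formula at face value, with a single $f_{\rm sup}\le1$ for all pairs and any number of companions per primary. The heavy mergers require $f_{\rm sup}f_{\rm PBH}^{53/37}f(m_1)^2\le\epsilon$, so Eq. (8) gives

$$
\tilde f^{53/37}\le f(m_2)\sqrt{\epsilon\,f_{\rm sup}f_{\rm PBH}^{53/37}}\le\sqrt\epsilon,\qquad\tilde f\le0.048, \tag{20}
$$

for every $m_2$. This is nearly attained at $f_{\rm sup}=f_{\rm PBH}=1$ and $f(m_1)=1-f(m_2)=\sqrt\epsilon$. If the mass function peaks at the primary, as Refs. [1,3] assume, then $f(m_2)\le f(m_1)$ and

$$
\tilde f\le\epsilon^{37/53}=2.3\times10^{-3}. \tag{21}
$$

With $\mathcal R_H=49.4\,{\rm Gpc^{-3}yr^{-1}}$, these two limits become $0.028$ and $7.7\times10^{-4}$.

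Second, we use the standard prescription for $V$ and $S_{\rm L}$, with an arbitrary mass function. Let $f_i=f_{\rm PBH}f(m_i)$, and let $\bar N$ and $w$ refer to the asymmetric pair, so that

$$
\tilde f^{53/37}=f_2\,\big(S_{\rm L}e^{-\bar N}wf_1\big).
$$

The secondaries contribute to $\bar N$, which implies $f_2\le(1+\sigma_{\rm M})(m_2/m_1)\bar N$. A pair of primaries has a volume $V$ between one and two times that of the asymmetric pair. Its torque factor is therefore at least $w$, and its survival probability is at least $S_{\rm L}e^{-2\bar N}$. Hence $S_{\rm L}e^{-2\bar N}wf_1^2\le\epsilon$, and with Eq. (11),

$$
S_{\rm L}e^{-\bar N}wf_1\le\min\left(\sqrt{\epsilon\,w_{\max}},\;w_{\max}e^{-\bar N}\right).
$$

The product of $\bar N$ and this minimum is largest where the two entries are equal, at $\bar N=\frac12\ln(w_{\max}/\epsilon)>1$. Thus

$$
\tilde f^{53/37}\le\frac{1+\sigma_{\rm M}}2\,\frac{m_2}{m_1}\sqrt{\epsilon\,w_{\max}}\,\ln\frac{w_{\max}}\epsilon,
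\qquad
\tilde f\le5.1\times10^{-5}\left(\frac{m_2}{10^{-5}M_\odot}\right)^{37/53}. \tag{22}
$$

Within the standard prescription, no mass function compatible with the catalog comes near the sensitivity of the present searches. Because this prescription may overstate the effect of light neighbors, we regard Eq. (19) as the more reliable limit.

## V. Conclusions

We bounded the merger rate of stellar-mass PBHs with planetary-mass companions in the early two-body channel, for arbitrary mass functions and with local clustering allowed. The local rate density is below $1.8\times10^{-6}\,{\rm kpc^{-3}yr^{-1}}$ per e-fold of secondary mass, which is fewer than 0.2 mergers per year in a $10^{12}M_\odot$ halo. For $m_2=10^{-6}$–$10^{-4}M_\odot$, this improves on the O4a search by at least a factor of 140 in rate and 30 in $\tilde f$. The derivation does not involve the waveform of the asymmetric binary, so it does not depend on that binary's eccentricity in band.

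However, our limits concern $\tilde f$ and the merger rate, and do not bound the abundance of planetary-mass PBHs on its own. They do not improve the equal-mass constraints, the distance reach, or the rate limits for arbitrary exotic objects. They also inherit the approximations of Eq. (4), which neglects accretion and the depletion of primaries by earlier mergers. At $2.5M_\odot$, the unsuppressed merged fraction is $0.04\,\phi^{16/37}$, so Eq. (17) should not be applied to clusters with $\phi\gg10^2$. Finally, mergers driven by three-body dynamics, or by relaxation among many light PBHs bound to one primary, lie outside this channel. The direct searches remain sensitive to them, and their rates are needed to interpret future results.
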